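\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\x{\mathbf x}
\def\D{\mathbf D}
\def\kk{\mathbf k}
\def\ba{\mathbf a}
\def\bxi{\boldsymbol\xi}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\ww{\mathbf w}
\def\yy{\mathbf y}
\def\ff{\mathbf f}
\def\hh{\mathbf h}
\def\pp{\mathbf p}
\def\qq{\mathbf q}
\def\FF{\mathbf F}
\def\UU{\mathbf U}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\fc{\mathfrak c}
\def\fS{\mathfrak S}
\def\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

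\begin{document}

\title[Homogenization near the edge of an internal gap]{Homogenization of the Dirichlet problem for second order elliptic systems near the edge of an internal gap: two-parametric error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a smooth bounded domain $\cO\subset\R^d$, let $\cB_{D,\eps}$ be a selfadjoint strongly elliptic second order system with $\eps$-periodic coefficients, strongly singular lower order terms, and the Dirichlet condition. We approximate its generalized resolvent at the point $\eps^{-2}\lambda_0+\zeta$, where $\lambda_0$ is a regular edge of an arbitrary spectral gap of the periodic operator. At an internal edge the problem is not coercive, and the boundary creates eigenvalues inside the gap. We prove that the effective operator is nevertheless the effective mass operator with the Dirichlet condition. For every right-hand side the error is $O(\eps^{1/2}|\zeta|^{-3/4})$ in the mean square over displacements of the boundary of size $O(\eps)$. In the plane the mean square convergence holds in the operator norm. For a fixed star-shaped domain the mean can be taken over $\eps$ itself. The order $\eps^{1/2}$ is sharp, and the averaging cannot be dropped. As a consequence, the effective mass approximation in a finite crystal is justified for a set of crystal sizes of density one.
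\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\setcounter{section}{0}
\setcounter{equation}{0}

In the spectral approach to homogenization, the effective description of a periodic medium is read off from its Bloch waves near a spectral edge. We carry this approach over to internal edges in bounded domains. For general background, see \cite{BeLP,ZhKO} and the survey \cite{Ku}.

\subsection{Statement of the problem}
Fix a lattice $\Gamma\subset\R^d$ and write $f^\eps(\x):=f(\x/\eps)$. Consider the matrix differential expression
\begin{equation}\label{Beps}
\cB_\eps=\sum_{j,l=1}^d D_jg_{jl}^\eps D_l+\eps^{-1}\sum_{j=1}^d\bigl(a_j^\eps D_j+D_j(a_j^\eps)^*\bigr)+\eps^{-2}Q^\eps
\end{equation}
and a positive weight $Q_0^\eps$, where $g_{jl}$, $a_j$, $Q$, $Q_0$ are $\Gamma$-periodic. The model example is $-\Delta+\eps^{-2}V^\eps$ with $Q_0=1$. Put $\cB:=\cB_1$. The spectrum of the problem $\cB\uu=\lambda Q_0\uu$ in $\R^d$ is a union of bands. Let $\lambda_0$ be an edge of a gap, and let $\cB_{D,\eps}$ be the operator \eqref{Beps} in a bounded domain $\cO$ with the Dirichlet condition. \emph{We want to approximate the operator
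\begin{equation}\label{genres}
\bigl(\cB_{D,\eps}-(\eps^{-2}\lambda_0+\zeta)Q_0^\eps\bigr)^{-1}
\end{equation}
for small $\eps$, with an error controlled in both $\eps$ and $\zeta$.}

In the whole space, the solution of the corresponding equation is close to a product $\Psi^\eps\uu_0$. Here $\Psi$ is made of the Bloch waves of energy $\lambda_0$, and the envelope $\uu_0$ solves an equation with a constant coefficient operator $A^0$, the effective mass operator. In a bounded domain one also needs the boundary condition for $\uu_0$. In the physics of small crystals the Dirichlet condition is postulated, see \cite{Br}. At the bottom of the spectrum this condition follows from the energy estimate. At an internal edge there is no such estimate. The operator has about $\eps^{-d}$ eigenvalues below the point $\eps^{-2}\lambda_0$, and the boundary produces further eigenvalues in the gap, arbitrarily close to this point.

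\subsection{A survey of earlier results}
Operator error estimates at the bottom of the spectrum go back to M.~Sh.~Birman and T.~A.~Suslina \cite{BSu}. Another method is due to V.~V.~Zhikov and S.~E.~Pastukhova \cite{ZhPas}; for bounded domains see also \cite{KLS}. The dependence on the spectral parameter was found in \cite{Su15}. Yu.~M.~Meshkova and T.~A.~Suslina \cite{MSu15} treated systems $B_\eps$ in $\R^d$ whose lower order terms carry no large factors, and proved that
\begin{equation}\label{MS}
\|(B_\eps-\zeta Q_0^\eps)^{-1}-(B^0-\zeta\overline{Q_0})^{-1}\|_{L_2\to L_2}\le C(\arg\zeta)\,\eps|\zeta|^{-1/2},\qquad \zeta\notin\R_+,\quad|\zeta|\ge1 .
\end{equation}
By a factorization they also covered the Schr\"odinger operator with a potential of order $\eps^{-2}$ near the bottom of its spectrum. In \cite{MSu17} they proved \eqref{MS} for the Dirichlet problem. Internal gaps lie at $|\zeta|\sim\eps^{-2}$, where the right-hand side of \eqref{MS} is of the same order as the resolvents themselves.

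Near the edge of an internal gap, the resolvent in $\R^d$ was approximated by Birman \cite{B} for $d=1$ and by Birman and Suslina \cite{BSu04} for $d\ge2$. Nonstationary equations in the whole space were studied by G.~Allaire and A.~Piatnitski \cite{AP} and by M.~Dorodnyi \cite{Do}; see also the formal theory in \cite{CKP}. For $d\ge2$ these results assume that the edge is nondegenerate. Z.~Tao and M.~Yang \cite{TY} have recently shown that this holds for Schr\"odinger operators with generic potentials.

Much less is known in bounded domains. G.~Allaire and C.~Conca \cite{AC} showed that the limit of the rescaled spectrum consists of the bands and of a boundary layer spectrum. The string was studied in detail in \cite{CZ}. D.~Gontier \cite{Go} proved that cutting a planar crystal at an irrational angle fills its gaps with edge spectrum; see also \cite{HK}. We know of no result that identifies the effective boundary condition at an internal edge in a general domain of dimension $d\ge2$.

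\subsection{Main results}
Let $\cO=\{\varrho<0\}$, and denote by $R(\eps,s;\zeta)$ the operator \eqref{genres} in the domain $\{\varrho<\eps s\}$, $0\le s\le1$. Thus $s$ moves the boundary on the scale of one period. Let $A^0_D$ be the operator $A^0$ in $\cO$ with the Dirichlet condition, and put
$$
\cE(\eps,s;\zeta)=R(\eps,s;\zeta)-\Psi^\eps(A^0_D-\zeta I)^{-1}(\Psi^\eps)^*.
$$
For every regular edge, every $d$, and nonreal $\zeta=|\zeta|e^{i\phi}$ with $|\zeta|\ge1$, we prove that
\begin{equation}\label{intro1}
\Bigl(\int_0^1\|\cE(\eps,s;\zeta)\ff\|_{L_2}^2\,ds\Bigr)^{1/2}\le C(\phi)\,\eps^{1/2}|\zeta|^{-3/4}\|\ff\|_{L_2}.
\end{equation}
For $d\le2$ we prove the operator estimate
\begin{equation}\label{intro2}
\Bigl(\int_0^1\|\cE(\eps,s;\zeta)\|_{L_2\to L_2}^2\,ds\Bigr)^{1/2}\le C(\phi)\,(\eps|\ln\eps|)^{1/2}|\zeta|^{-1/2}.
\end{equation}
If $\cO$ is star-shaped, the domain can be kept fixed and the mean taken over $1/\eps\in[L,L+1]$. This gives an effective mass theorem in $\cO$, for eigenvalues and for the Schr\"odinger evolution, as $1/\eps\to\infty$ outside a set of density zero.

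The exceptional set is really present. At an internal edge, $\|\cE(\eps,0;\zeta)\|$ \emph{never} tends to zero, whatever the operator and the domain. An example shows, in each dimension, that strong convergence can fail along a sequence and that the order $\eps^{1/2}$ in \eqref{intro1} is sharp.

We also show that the effective condition is stable with respect to the microscopic one. For an arbitrary selfadjoint boundary condition, \eqref{intro1} holds with the same $A^0_D$ if the mean is taken over the strength of a surface potential.

\subsection{Method}
We first construct an exact solution of the equation which is close to $\Psi^\eps\uu_0$ and is small near $\partial\cO$. For this we place image sources outside $\cO$ and apply the resolvent in $\R^d$. Passing through an associated problem in $\R^d$ is borrowed from \cite{Su15,MSu17}.

It remains to estimate the boundary layer, that is, the solution of the homogeneous equation with boundary values of order $\eps$. For a single $s$ the resolvent bound gives only $O(\eps^{-1/2})$, and a whole power of $\eps$ has to be gained by averaging. The squared norm of the boundary layer is given by the imaginary part of the Dirichlet-to-Neumann form. We show that this form has an approximate holomorphic continuation to complex $s+i\tau$, in which $\tau>0$ acts as absorption at the boundary. The error in the Cauchy--Riemann equation is controlled by the absorbed energy. This uses a stability estimate for the Cauchy problem, which is again obtained from image sources.

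Differential inequalities in an absorption parameter come from Mourre's method, and J.-M.~Combes, P.~D.~Hislop, and E.~Mourre \cite{CHM} used them for spectral averaging over monotone families of operators. Moving the boundary is a singular perturbation, and we have to smooth the absorption at a scale depending on $\tau$.

\subsection{Plan of the paper}
Section~\ref{S1} describes the operators, and Section~\ref{S2} contains the theorems. Auxiliary facts are collected in Section~\ref{S3}. The averaging estimate for the boundary layer is proved in Section~\ref{S4}. Estimates \eqref{intro1} and \eqref{intro2} are derived in Section~\ref{S5}, where other boundary conditions are also treated. Section~\ref{S6} deals with a fixed domain, Section~\ref{S7} with sharpness, and Section~\ref{S8} with examples.

\subsection{Notation}
We put $D_j=-i\partial_j$ and $\D=-i\nabla$. Inner products are linear in the first argument, and $z^*$ is the complex conjugate of $z$. A norm or an inner product without a subscript refers to $L_2$ or to operators in $L_2$. The Hilbert--Schmidt norm is $\|\cdot\|_{\rm HS}$. The cell of $\Gamma$ is $\Omega$, the dual lattice is $\widetilde\Gamma$, and $\overline f$ is the mean of $f$ over $\Omega$.

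\section{The class of operators. The effective operator}\label{S1}

\subsection{The operator $\cB$}
Let $d\ge1$. The coefficients in \eqref{Beps} and the weight $Q_0$ are $\Gamma$-periodic $(n\times n)$-matrix-valued functions with complex entries.

\begin{condition}\label{C1}
The functions $g_{jl}$ and $a_j$ are Lipschitz, $g_{jl}^*=g_{lj}$, and
$\sum g_{jl}(\x)\xi_j\xi_l\ge\alpha_0|\bxi|^2\mathbf 1_n$ for $\bxi\in\R^d$, where $\alpha_0>0$. Further, $Q=Q^*$, $Q_0>0$, and $Q,Q_0,Q_0^{-1}\in L_\infty$.
\end{condition}

The operator $\cB$ is selfadjoint on $H^2(\R^d;\C^n)$. Its sesquilinear form is the integral of
\begin{equation}\label{density}
\sum_{j,l}\langle g_{jl}D_l\uu,D_j\vv\rangle+\sum_j\bigl(\langle a_jD_j\uu,\vv\rangle+\langle\uu,a_jD_j\vv\rangle\bigr)+\langle Q\uu,\vv\rangle ,
\end{equation}
and it satisfies the G{\aa}rding inequality on $H^1(\R^d;\C^n)$.

\subsection{Regular edges}
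For $\kk\in\R^d$, let $\cB(\kk)=e^{-i\langle\kk,\x\rangle}\cB e^{i\langle\kk,\x\rangle}$ act on periodic functions. Denote by $\fS(\kk)$ the set of eigenvalues of the problem $\cB(\kk)\varphi=\lambda Q_0\varphi$. Then $\fS=\bigcup_\kk\fS(\kk)$ is the spectrum of $Q_0^{-1}\cB$.

\begin{condition}\label{C2}
The point $\lambda_0\in\fS$ is an endpoint of a component of $\R\setminus\fS$. Modulo $\widetilde\Gamma$, there are only finitely many points $\kk_1,\dots,\kk_r$ with $\lambda_0\in\fS(\kk_\ell)$. For some $c_*>0$ and all small $\bxi$,
$$
\operatorname{dist}\bigl(\lambda_0,\fS(\kk_\ell+\bxi)\bigr)\ge c_*|\bxi|^2,\qquad\ell=1,\dots,r.
$$
\end{condition}

Such an edge is called \emph{regular}. It is called \emph{internal} if $\lambda_0>\min\fS$. The eigenvalue $\lambda_0\in\fS(\kk_\ell)$ may have any multiplicity $n_\ell$. We put $N=n_1+\dots+n_r$.

\subsection{The effective operator}
Choose $\delta>0$ small, so that the balls $|\kk-\kk_\ell|\le\delta$ are disjoint and embedded in $\R^d/\widetilde\Gamma$. By analytic perturbation theory \cite{Ka}, for $|\bxi|\le\delta$ exactly $n_\ell$ eigenvalues at the point $\kk_\ell+\bxi$ lie near $\lambda_0$. The sum of their eigenspaces has a basis, analytic in $\bxi$ with values in $H^2(\R^d/\Gamma)$, whose elements are the columns of a matrix $\varphi_\ell(\x,\bxi)$ with $\overline{\varphi_\ell^*Q_0\varphi_\ell}=\mathbf 1_{n_\ell}$. Define the $(n\times N)$-matrix
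$$
\Psi(\x,\bxi)=\bigl(e^{i\langle\kk_1,\x\rangle}\varphi_1(\x,\bxi),\dots,e^{i\langle\kk_r,\x\rangle}\varphi_r(\x,\bxi)\bigr).
$$
Then $\Psi(\x+\ba,\bxi)=\Psi(\x,\bxi)E_\ba$ for $\ba\in\Gamma$, where $E_\ba$ is a diagonal unitary matrix. We have
\begin{equation}\label{bloch}
(\cB-\lambda_0Q_0)\,e^{i\langle\x,\bxi\rangle}\Psi(\x,\bxi)=Q_0\,e^{i\langle\x,\bxi\rangle}\Psi(\x,\bxi)\cL(\bxi)
\end{equation}
with an analytic Hermitian block diagonal matrix $\cL(\bxi)$. Here $\cL(0)=0$ and $\pm\cL(\bxi)\ge c_*|\bxi|^2$, where the sign is plus if the gap lies to the left of $\lambda_0$. Therefore,
\begin{equation}\label{germ}
\cL(\bxi)=A^0(\bxi)+O(|\bxi|^3),\qquad \pm A^0(\bxi)\ge c_*|\bxi|^2\mathbf 1_N,
\end{equation}
where $A^0(\bxi)$ is a homogeneous quadratic polynomial. We call $A^0=A^0(\D)$ the \emph{effective operator}. If $n_\ell=1$, the $\ell$th block of $A^0(\bxi)$ is the quadratic part of the band function at $\kk_\ell$.

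Put $\Psi=\Psi(\cdot,0)$ and $\Psi_j=\partial_{\xi_j}\Psi(\cdot,0)$. By \eqref{bloch} and \eqref{germ}, the columns of $\Psi$ and of $\Psi_j+ix_j\Psi$ solve the equation $\cB\uu=\lambda_0Q_0\uu$. By interior regularity they are continuous. Hence $\Psi$ and $\Psi_j$ are bounded.

\subsection{The generalized resolvent in a bounded domain}
Let $\varrho\in C^\infty(\R^d)$ be real and equal to a positive constant near infinity. Assume that $\nabla\varrho\ne0$ wherever $\varrho=0$. Put $\cO_t=\{\varrho<t\}$ and $\cO=\cO_0$. Every smooth bounded domain has this form. Let $\cB_{D,\eps,s}$ be the operator \eqref{Beps} on $(H^2\cap H^1_0)(\cO_{\eps s};\C^n)$, and let $A^0_D$ be the operator $A^0$ on $(H^2\cap H^1_0)(\cO;\C^N)$. Both are selfadjoint. For nonreal $\zeta$ we put
\begin{gather*}
R(\eps,s;\zeta)=\bigl(\cB_{D,\eps,s}-(\eps^{-2}\lambda_0+\zeta)Q_0^\eps\bigr)^{-1},\qquad R^0(\zeta)=(A^0_D-\zeta I)^{-1},\\
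\cE(\eps,s;\zeta)=R(\eps,s;\zeta)-\Psi^\eps R^0(\zeta)(\Psi^\eps)^*.
\end{gather*}
Each resolvent is regarded as an operator in $L_2(\R^d)$: the right-hand side is restricted to the domain, and the solution is extended by zero.

The coefficients, the lattice, the edge $\lambda_0$, and the function $\varrho$ are the \emph{initial data}. Unless stated otherwise, the constants $C$ and the number $\eps_0\in(0,1/2)$ depend only on them. We write
$$
\zeta=|\zeta|e^{i\phi},\qquad c(\phi)=|\sin\phi|^{-1},
$$
and we often use the inequality
\begin{equation}\label{sector}
\max\{|t|,|\zeta|\}\le c(\phi)|t-\zeta|,\qquad t\in\R .
\end{equation}

\section{Main results}\label{S2}

Conditions \ref{C1} and \ref{C2} are assumed throughout.

\subsection{Formulation of the results}

\begin{theorem}\label{T1}
For $0<\eps\le\eps_0$, $\zeta\in\C\setminus\R$, $|\zeta|\ge1$, and $\ff\in L_2(\R^d;\C^n)$ we have
\begin{equation}\label{T1e}
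\Bigl(\int_0^1\|\cE(\eps,s;\zeta)\ff\|^2\,ds\Bigr)^{1/2}\le Cc(\phi)^4\eps^{1/2}|\zeta|^{-3/4}\|\ff\|.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
If $d\le2$, then for the same $\eps$ and $\zeta$ we have
\begin{equation}\label{T2e}
\Bigl(\int_0^1\|\cE(\eps,s;\zeta)\|^2_{L_2\to L_2}\,ds\Bigr)^{1/2}\le Cc(\phi)^4(\eps|\ln\eps|)^{1/2}|\zeta|^{-1/2}.
\end{equation}
\end{theorem}

In the next theorem the domain does not move. The boundary condition is arbitrary, and so is the operator in a layer of width about $\eps$.

\begin{theorem}\label{T3}
Let $\mathcal H$ be any selfadjoint operator in $L_2(\cO;\C^n)$ that extends the operator \eqref{Beps} defined on $C_0^\infty(\cO_{-\eps};\C^n)$. Let $\chi$ be the indicator of $\cO\setminus\cO_{-2\eps}$, and put
$$
R_\sigma=\bigl(\mathcal H+\sigma\eps^{-2}\chi-(\eps^{-2}\lambda_0+\zeta)Q_0^\eps\bigr)^{-1},\qquad\sigma\in\R .
$$
Then, for $\eps$ and $\zeta$ as in Theorem~\textnormal{\ref{T1}} and $\ff\in L_2(\cO;\C^n)$,
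$$
\Bigl(\int_\R\|R_\sigma\ff-\Psi^\eps R^0(\zeta)(\Psi^\eps)^*\ff\|^2\frac{d\sigma}{1+\sigma^2}\Bigr)^{1/2}\le Cc(\phi)^{5/2}\eps^{1/2}|\zeta|^{-3/4}\|\ff\|.
$$
The constant does not depend on $\mathcal H$.
\end{theorem}

\subsection{The Dirichlet problem in a fixed domain}
The operator
$$
H_\eps=(Q_0^\eps)^{-1}\cB_{D,\eps,0}-\eps^{-2}\lambda_0I
$$
is selfadjoint in $L_2(\cO;\C^n)$ with the weight $Q_0^\eps$, and $(H_\eps-\zeta I)^{-1}=R(\eps,0;\zeta)Q_0^\eps$. Put
$$
\mathcal D(\eps;\zeta)=(H_\eps-\zeta I)^{-1}\Psi^\eps-\Psi^\eps R^0(\zeta).
$$
Let $l$ be the least integer with $4l>d$. We call $\cO$ \emph{strictly star-shaped} if $\langle\x,\mathbf n(\x)\rangle>0$ on $\partial\cO$, where $\mathbf n$ is the outer normal.

\begin{theorem}\label{T4}
Let $\cO$ be strictly star-shaped. For $L\ge\eps_0^{-1}$, $\zeta\in\C\setminus\R$, $|\zeta|\ge1$, we have
\begin{equation}\label{T4a}
\Bigl(\int_L^{L+1}\|\mathcal D(t^{-1};\zeta)\|^2_{H^{2l}(\cO)\to L_2(\cO)}\,dt\Bigr)^{1/2}\le Cc(\phi)^4L^{-1/2}|\zeta|^{-3/4}.
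\end{equation}
If $d\le2$, then also
\begin{equation}\label{T4b}
\Bigl(\int_L^{L+1}\|\cE(t^{-1},0;\zeta)\|^2_{L_2\to L_2}\,dt\Bigr)^{1/2}\le Cc(\phi)^4(L^{-1}\ln L)^{1/2}|\zeta|^{-1/2}.
\end{equation}
\end{theorem}

\begin{corollary}\label{Cor}
Let $\cO$ be strictly star-shaped, and let $0<\alpha<1/2$. There is a set $\mathfrak X\subset\R_+$ with
\begin{equation}\label{Xmeas}
\operatorname{meas}\bigl(\mathfrak X\cap[L,L+1]\bigr)\le CL^{2\alpha-1}\ln L,\qquad L\ge\eps_0^{-1},
\end{equation}
such that the following holds as $\eps\to0$, $\eps^{-1}\notin\mathfrak X$.

$1^\circ$. For $t\in\R$ and $\FF\in\operatorname{Dom}(A^0_D)^{l+2}$,
$$
\|e^{-itH_\eps}\Psi^\eps\FF-\Psi^\eps e^{-itA^0_D}\FF\|\le C(1+|t|)\eps^\alpha\|(A^0_D)^{l+2}\FF\|.
$$

$2^\circ$. If $\mu$ is an eigenvalue of $A^0_D$ of multiplicity $m$, then $H_\eps$ has at least $m$ eigenvalues, counted with multiplicity, within distance $C_\mu\eps^\alpha$ of $\mu$.

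$3^\circ$. Let $d\le2$, and let $\mathcal I$ be a bounded interval whose endpoints are not eigenvalues of $A^0_D$. For small $\eps$, the operators $H_\eps$ and $A^0_D$ have the same number of eigenvalues in $\mathcal I$.
\end{corollary}

\subsection{Discussion}
Let $\mathcal N(\eps;\mathcal I)$ be the number of eigenvalues of $H_\eps$ in $\mathcal I$.

\begin{theorem}\label{T5}
$1^\circ$. Let the edge be internal. Then every $\mu\in\R$ is an eigenvalue of $H_{\eps_j}$ for some sequence $\eps_j\to0$. For no $\zeta\in\C\setminus\R$ does $\|\cE(\eps,0;\zeta)\|$ tend to zero as $\eps\to0$. Moreover, there are $b>1$ and $c>0$ such that, for every bounded interval $\mathcal I$ and all large $L$,
\begin{equation}\label{count}
\frac1L\int_L^{bL}\mathcal N(t^{-1};\mathcal I)\,dt\ge c|\mathcal I|L^{d-3}.
\end{equation}

$2^\circ$. In every dimension there exist a Schr\"odinger operator with a smooth periodic potential, a regular internal edge, a smooth convex domain, and $F\in C^\infty(\overline\cO)$ such that, with some $c>0$,
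$$
\int_0^1\|\cE(\eps,s;i)\Psi^\eps F\|^2\,ds\ge c\,\eps
$$
for all small $\eps$, and $\|\cE(\eps_j,0;i)\Psi^{\eps_j}F\|\ge c$ along a sequence $\eps_j\to0$. Here $F$ is extended by zero.
\end{theorem}

Thus the averaging cannot be omitted from Theorems \ref{T1} and \ref{T2}. Estimate \eqref{T1e} is order-sharp in $\eps$, and \eqref{T2e} is sharp up to the logarithm. By \eqref{count}, for $d\ge3$ the mean number of eigenvalues in an interval free of the spectrum of $A^0_D$ does not tend to zero. This is the obstacle to extending Theorem~\ref{T2} to $d\ge3$.

Two limitations should be pointed out. At the bottom of the spectrum the leading coefficients may be merely bounded \cite{MSu17}, whereas we need them to be Lipschitz. Also, our constants depend on the band structure near $\lambda_0$, and not only on the norms of the coefficients.

\section{Auxiliary statements}\label{S3}

\subsection{The scaling transformation}
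In Sections \ref{S3}--\ref{S5} the period is taken as the unit of length. Put
\begin{gather*}
z=\eps^2\zeta,\qquad\kappa=|z|^{1/2},\qquad\fc=c(\phi),\qquad\eta=|\Im z|=\kappa^2/\fc,\\
\cP(z)=\cB-(\lambda_0+z)Q_0,\qquad\varrho_\eps(\x)=\eps^{-1}\varrho(\eps\x),\qquad G_s=\{\varrho_\eps<s\},\qquad G=G_0 .
\end{gather*}
Let $\cP_s(z)$ and $A_G$ be the operators $\cP(z)$ in $G_s$ and $A^0$ in $G$, with the Dirichlet condition. The unitary dilation transforms $\eps^{-2}\cE(\eps,s;\zeta)$ into
\begin{equation}\label{Es}
E_s(z)=\cP_s(z)^{-1}-\Psi(A_G-zI)^{-1}\Psi^*.
\end{equation}
Let $\kappa_0\le1$ be the number from Lemma~\ref{Lfloq} below. By \eqref{sector}, all resolvents in Theorems \ref{T1}--\ref{T3} have norm at most $C\fc|\zeta|^{-1}=C\fc\,\eps^{1/2}|\zeta|^{-3/4}\kappa^{-1/2}$. So these theorems are obvious for $\kappa\ge\kappa_0$. Since $|\zeta|\ge1$, \emph{we may assume that}
\begin{equation}\label{range}
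\eps\le\kappa\le\kappa_0 .
\end{equation}

\subsection{A neighborhood of the boundary}\label{SScollar}
Put $\Sigma=\partial G$ and $\Upsilon_t=\{|\varrho_\eps|<t\}$. The flow of the field $\nabla\varrho_\eps/|\nabla\varrho_\eps|^2$ identifies $\Upsilon_3$ with $\Sigma\times(-3,3)$ and $\partial G_s$ with $\Sigma\times\{s\}$. On balls of unit size this diffeomorphism, its inverse, and the surface $\Sigma$ are smooth uniformly in $\eps\le\eps_0$. Hence the usual trace theorems and local $H^2$-estimates for strongly elliptic systems with Lipschitz leading coefficients \cite[Chapters 3 and 4]{McL} hold with constants independent of $\eps$.

We write $\uu(s)$ for the restriction of $\uu$ to $\partial G_s$, regarded as a function on $\Sigma$, and $\uu'=\partial_s\uu$. Let $\mathsf K=(I-\Delta_\Sigma)^{1/2}$, where $\Delta_\Sigma$ is the Laplace--Beltrami operator; for $d=1$ put $\mathsf K=I$. The norm in $H^t(\Sigma)$ is $|\qq|_t=\|\mathsf K^t\qq\|_{L_2(\Sigma)}$.

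Let $\mathfrak p_s[\uu,\vv]$ be the integral over $G_s$ of the expression \eqref{density} minus $(\lambda_0+z)\langle Q_0\uu,\vv\rangle$. Separating the derivatives in $s$, we obtain
\begin{equation}\label{slab}
\mathfrak p_s[\uu,\vv]-\mathfrak p_t[\uu,\vv]=\int_t^s\Bigl((\mathsf a\uu',\vv')+(\mathsf b\uu,\vv')+(\uu',\mathsf b\vv)+\mathsf l[\uu,\vv]\Bigr)dr ,
\end{equation}
where the integrand is evaluated at the level $r$ and the inner products are those of $L_2(\Sigma)$. Here $\mathsf a(r)$ is multiplication by the matrix $\sum g_{jl}\,\partial_j\varrho_\eps\,\partial_l\varrho_\eps$ times the Jacobian, so that $C^{-1}\le\mathsf a(r)\le C$. The operator $\mathsf b(r)\colon H^1(\Sigma)\to L_2(\Sigma)$ is bounded. Both $\mathsf a$ and $\mathsf b$ are Lipschitz in $r$ and independent of $z$. The form $\mathsf l$ satisfies $|\mathsf l(r)[\qq,\qq_*]|\le C|\qq|_1|\qq_*|_1$ for almost all $r$. All these bounds are uniform in $\eps$.

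The conormal derivative is $\mathsf N\uu=\mathsf a\uu'+\mathsf b\uu$. Green's formula reads
\begin{equation}\label{green}
\mathfrak p_s[\uu,\vv]=(\cP(z)\uu,\vv)_{L_2(G_s)}+(\mathsf N\uu(s),\vv(s)),\qquad\uu\in H^2(G_s),\quad\vv\in H^1(G_s).
\end{equation}
If also $\vv\in H^2(G_s)$, it gives
\begin{equation}\label{green2}
(\uu,\cP(z^*)\vv)_{L_2(G_s)}-(\cP(z)\uu,\vv)_{L_2(G_s)}=(\mathsf N\uu(s),\vv(s))-(\uu(s),\mathsf N\vv(s)).
\end{equation}

Integrating $\operatorname{div}(|\yy|^2\nabla\varrho_\eps)$ over $G_s$, we get $|\yy(s)|_0^2\le C(\|\yy\|\|\nabla\yy\|+\eps\|\yy\|^2)$. By \eqref{range}, this implies
\begin{equation}\label{layer}
\|\yy\|_{L_2(\Upsilon_3)}\le C\kappa^{-1/2}\bigl(\|\nabla\yy\|+\kappa\|\yy\|\bigr),\qquad\yy\in H^1(\R^d).
\end{equation}

\subsection{The resolvent in $\R^d$}
Let $\Pi$ be the Fourier multiplier by the indicator of the ball $|\bxi|<\delta$. For $\C^N$-valued functions $\yy$ put
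$$
(J\yy)(\x)=(2\pi)^{-d/2}\int_{|\bxi|<\delta}e^{i\langle\x,\bxi\rangle}\Psi(\x,\bxi)\widehat\yy(\bxi)\,d\bxi,\qquad
\cT\yy=\Psi\yy+\sum_j\Psi_jD_j\yy .
$$

\begin{lemma}\label{Lfloq}
If $\yy=\Pi\yy$, then
\begin{equation}\label{Jest}
\|J\yy\|_{H^2}\le C\|\yy\|,\qquad\|J\yy-\Psi\yy\|_{H^2}\le C\|\nabla\yy\|,\qquad\|J\yy-\cT\yy\|_{H^2}\le C\|\nabla^2\yy\|.
\end{equation}
There is $\kappa_0\in(0,1]$ such that, for nonreal $z$ with $\kappa\le\kappa_0$, the inverse of $\cP(z)$ in $\R^d$ has the form
\begin{equation}\label{resRd}
\cP(z)^{-1}=J(\cL(\D)-zI)^{-1}J^*+R^\perp(z),\qquad\|R^\perp(z)\|_{L_2\to H^2}\le C .
\end{equation}
Moreover,
\begin{equation}\label{symb}
|(\cL(\bxi)-z)^{-1}|\le C\fc\,(|\bxi|^2+\kappa^2)^{-1},\qquad|\bxi|<\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z(\x+\ba,\bxi)=Z(\x,\bxi)E_\ba$. The Parseval identity for the Gelfand transformation gives
$$
\Bigl\|\int_{|\bxi|<\delta}e^{i\langle\x,\bxi\rangle}Z(\x,\bxi)\widehat\yy(\bxi)\,d\bxi\Bigr\|^2_{H^2(\R^d)}\le C\int_{|\bxi|<\delta}\|Z(\cdot,\bxi)\|^2_{H^2(\Omega)}|\widehat\yy(\bxi)|^2\,d\bxi .
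$$
Taking for $Z$ the function $\Psi(\x,\bxi)$ and its first two Taylor remainders, we get \eqref{Jest}.

Next, expand the inverse in eigenfunctions in each fibre. By \eqref{bloch}, the branches near $\lambda_0$ over the balls $|\kk-\kk_\ell|<\delta$ contribute the first term in \eqref{resRd}. By Condition~\ref{C2} and compactness, all other eigenvalues stay at a distance at least $2\kappa_0^2$ from $\lambda_0$, for some $\kappa_0\in(0,1]$. Hence $R^\perp(z)$ and $\cP(z)R^\perp(z)$ are uniformly bounded in $L_2$, and ellipticity gives the bound in $H^2$. Estimate \eqref{symb} follows from $\pm\cL(\bxi)\ge c_*|\bxi|^2$ and \eqref{sector}.
\end{proof}

\subsection{Image sources}
The following lemma moves a source that lies near the boundary or outside $G$ to the complement of $G_3$, and changes its singular Bloch component very little.

\begin{lemma}\label{Lsource}
Let $\ff\in L_2(\R^d;\C^n)$ and $\FF\in L_2(\R^d;\C^N)$ vanish in $G_{-3}$. There is $\ff^\sharp\in L_2(\R^d;\C^n)$, depending linearly on $(\ff,\FF)$ and vanishing in $G_3$, such that
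\begin{equation}\label{source}
\|\ff^\sharp\|+\bigl\||\D|^{-2}\bigl(J^*\ff^\sharp-J^*\ff-\Pi\FF\bigr)\bigr\|\le C(\|\ff\|+\|\FF\|).
\end{equation}
\end{lemma}

\begin{proof}
The columns of $\Psi$ are linearly independent: those of one block are orthonormal, and different blocks have different Floquet multipliers. So they are independent on some ball $K=\{|\x|<\rho\}$. For an affine function $\yy$ and $\ba\in\Gamma$ it follows that
$$
\|\cT\yy\|_{L_2(K+\ba)}\ge C^{-1}|\yy(\ba)|-C|\nabla\yy| .
$$
If $\cT\yy=0$, then $\yy$ is bounded on $\Gamma$, hence constant, hence zero. Affine functions form a finite-dimensional space. Therefore, after enlarging $\rho$, we have
\begin{equation}\label{affine}
|\yy(\ba)|+|\nabla\yy|\le C\|\cT\yy\|_{L_2(K+\ba)}
\end{equation}
for all affine $\yy$ and $\ba=0$. Since $E_\ba$ is unitary, \eqref{affine} holds for all $\ba\in\Gamma$ with the same constant.

For each cell $\Omega+\ba$ not contained in $G_{-3}$, choose $\ba^\sharp\in\Gamma$ with $|\ba^\sharp-\ba|\le C$ and $(K+\ba^\sharp)\cap G_3=\varnothing$. For $\eps\le\eps_0$ such a point is found by moving a bounded distance along $\nabla\varrho_\eps$. Put
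$$
\gamma_\ba(\yy)=\int_{\Omega+\ba}\bigl(\langle\ff,\cT\yy\rangle+\langle\FF,\yy\rangle\bigr)d\x,\qquad m_\ba=\|\ff\|_{L_2(\Omega+\ba)}+\|\FF\|_{L_2(\Omega+\ba)} .
$$
By \eqref{affine}, $|\gamma_\ba(\yy)|\le Cm_\ba\|\cT\yy\|_{L_2(K+\ba^\sharp)}$ for affine $\yy$. The Riesz theorem gives a function $\ff_\ba$ supported in $K+\ba^\sharp$ such that $\|\ff_\ba\|\le Cm_\ba$ and $(\ff_\ba,\cT\yy)=\gamma_\ba(\yy)$ for affine $\yy$.

Let $K_\ba$ be a ball of fixed radius centered at $\ba$ which contains $\Omega+\ba$ and $K+\ba^\sharp$. Subtracting a suitable affine function and using the Poincar\'e inequality, we obtain
$$
|(\ff_\ba,\cT\yy)-\gamma_\ba(\yy)|\le Cm_\ba\|\nabla^2\yy\|_{L_2(K_\ba)},\qquad\yy\in H^2(\R^d).
$$
The balls $K_\ba$ have bounded overlap. Put $\ff^\sharp=\sum\ff_\ba$. Then $\|\ff^\sharp\|\le C(\|\ff\|+\|\FF\|)$ and
$$
|(\ff^\sharp-\ff,\cT\yy)-(\FF,\yy)|\le C(\|\ff\|+\|\FF\|)\|\nabla^2\yy\| .
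$$
For $\yy=\Pi\yy$ we may replace $\cT$ by $J$ here, by \eqref{Jest}. This is \eqref{source}.
\end{proof}

\subsection{An estimate for the Cauchy data}

\begin{proposition}\label{Pcauchy}
Let $-1\le s\le2$, $\uu\in H^2(G_s)$, and $\cP(z)\uu=0$ in $G_s$. Put $\qq=\uu(s)$ and $\pp=\mathsf N\uu(s)$. Then
\begin{equation}\label{cauchy}
|\pp|_{1/2}\le C\fc\,\bigl(|\qq|_{3/2}+|\pp|_0\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\ff=\uu$ in $G_s\setminus G_{-3}$ and $\ff=0$ elsewhere. Apply Lemma~\ref{Lsource} with $\FF=0$ and put $\vv=\cP(z^*)^{-1}(\ff-\ff^\sharp)$. By \eqref{Jest}--\eqref{source}, we have $\|\vv\|_{H^2(\R^d)}\le C\fc\|\ff\|$. Since $\cP(z^*)\vv=\ff$ in $G_s$, formula \eqref{green2} and the trace theorem give
$$
\|\ff\|^2=(\pp,\vv(s))-(\qq,\mathsf N\vv(s))\le C\fc\,(|\pp|_0+|\qq|_0)\|\ff\| .
$$
On the other hand, the trace theorem and the local $H^2$-estimate give
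$$
|\pp|_{1/2}\le C\|\uu\|_{H^2(G_s\setminus\overline{G_{-2}})}\le C\bigl(|\qq|_{3/2}+\|\ff\|\bigr).
$$
These two inequalities imply \eqref{cauchy}.
\end{proof}

\section{Averaging over the position of the boundary}\label{S4}

\subsection{The estimate for the boundary layer}

\begin{theorem}\label{Tav}
Let $\UU\in H^2(\Upsilon_2;\C^n)$. For $0\le s\le1$, let $\ww_s$ solve the problem
\begin{equation}\label{ws}
\cP(z)\ww_s=0\ \text{ in }G_s,\qquad\ww_s=\UU\ \text{ on }\partial G_s .
\end{equation}
Then
\begin{equation}\label{av}
\int_0^1\|\ww_s\|^2_{L_2(G_s)}\,ds\le C\fc^3\eta^{-1}\|\UU\|^2_{H^2(\Upsilon_2)} .
\end{equation}
\end{theorem}

For comparison, the bound $\|\cP_s(z)^{-1}\|\le C\eta^{-1}$ and the G{\aa}rding inequality show that every solution of the homogeneous equation in $G_s$ satisfies
\begin{equation}\label{trivial}
\|\uu\|_{L_2(G_s)}\le C\eta^{-1}|\uu(s)|_{1/2}.
\end{equation}
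This would give $\eta^{-2}$ in \eqref{av}.

In the proof we assume that $\Im z=\eta>0$ and treat $z$ and $z^*$ together. By \eqref{trivial} and density, we may take $\UU$ smooth. Fix $\theta\in C_0^\infty(-1,2)$ with $\theta=1$ on $[0,1]$, and put
$$
\hh(s)=\theta(s)\UU(s),\qquad\nu(s)=|\hh(s)|_{3/2}+|\hh'(s)|_0 .
$$
Then
\begin{equation}\label{Hdef}
\mathsf H:=\int_{-1}^2\nu(s)^2\,ds\le C\|\UU\|^2_{H^2(\Upsilon_2)} .
\end{equation}

\subsection{The problem with absorption}
For $0<\tau\le1$ put
$$
S=\exp(-\tau^{2/3}\mathsf K),\qquad \dot S=\partial_\tau S,\qquad\Theta=\Theta(s,\tau)=\tau S\,\mathsf a(s)^{-1}S\ge0 .
$$
The spectral theorem gives
\begin{equation}\label{Sest}
|S\pp|_t\le C\tau^{-2t/3}|\pp|_0\quad(0\le t\le2),\qquad|(I-S)\pp|_0+|\tau\dot S\pp|_0\le C\tau^{1/3}|\pp|_{1/2}.
\end{equation}
For $-1\le s\le2$ we consider two problems in $H^2(G_s)$:
\begin{align}
\cP(z)\uu&=0,&\qq+i\Theta\pp&=\hh(s),\label{abs1}\\
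\cP(z^*)\uu_*&=0,&\qq_*-i\Theta\pp_*&=\hh(s).\label{abs2}
\end{align}
Here $\qq=\uu(s)$, $\pp=\mathsf N\uu(s)$, and $\qq_*$, $\pp_*$ are defined from $\uu_*$ in the same way. By \eqref{green}, $\Im(\pp,\qq)=-\eta(Q_0\uu,\uu)$. So any solution of \eqref{abs1} satisfies
$$
-\Im(\pp,\hh)=\eta(Q_0\uu,\uu)+(\Theta\pp,\pp).
$$
In particular, the solution is unique. Let $\Lambda\colon H^{3/2}(\Sigma)\to H^{1/2}(\Sigma)$ be the Dirichlet-to-Neumann operator. Problem \eqref{abs1} is the equation $(I+i\Theta\Lambda)\qq=\hh$, and $\Theta\Lambda$ is compact in $H^{3/2}(\Sigma)$. Hence the solution exists. The same applies to \eqref{abs2}.

By \eqref{green2}, $(\pp,\qq_*)=(\qq,\pp_*)$. Together with the boundary conditions, this allows us to define
\begin{equation}\label{Mdef}
M(s,\tau):=(\pp,\hh)=(\hh,\pp_*).
\end{equation}
Both problems have the same absorbed energy:
\begin{equation}\label{energy}
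\mathsf e(s,\tau):=-\Im M=\eta(Q_0\uu,\uu)+(\Theta\pp,\pp)=\eta(Q_0\uu_*,\uu_*)+(\Theta\pp_*,\pp_*).
\end{equation}
Put $X=\nu+(\mathsf e/\tau)^{1/2}$.

\begin{lemma}\label{Lapr}
There is $C_*\ge1$ such that, for $0<\tau\le\tau_0:=(2C_*\fc)^{-3}$,
\begin{gather}
|\pp|_0\le CX,\qquad|(I-S)\pp|_0+|\tau\dot S\pp|_0+|\qq|_1\le C(\nu+\fc\tau^{1/3}X),\label{apr}\\
|M|\le C\tau^{-1}\nu^2.\label{Mbound}
\end{gather}
Estimates \eqref{apr} also hold for $\pp_*$ and $\qq_*$.
\end{lemma}

\begin{proof}
By \eqref{energy}, \eqref{abs1}, and \eqref{Sest},
\begin{equation}\label{qh}
|S\pp|_0\le C(\mathsf e/\tau)^{1/2},\qquad|\qq-\hh|_t\le C\tau^{1-2t/3}|S\pp|_0\quad(0\le t\le3/2).
\end{equation}
In particular, $|\qq|_{3/2}\le\nu+C|\pp|_0$. Now \eqref{Sest} and Proposition~\ref{Pcauchy} give
$$
|(I-S)\pp|_0+|\tau\dot S\pp|_0\le C_*\fc\tau^{1/3}(\nu+|\pp|_0).
$$
This defines $C_*$. For $\tau\le\tau_0$ the factor $C_*\fc\tau^{1/3}$ is at most $1/2$, whence $|\pp|_0\le2|S\pp|_0+\nu\le CX$. Together with \eqref{qh} for $t=1$, this proves \eqref{apr}. The argument for \eqref{abs2} is the same. Finally,
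$$
|M|\le|\pp|_0\,\nu\le C\nu\bigl(\nu+(|M|/\tau)^{1/2}\bigr),
$$
which implies \eqref{Mbound}.
\end{proof}

\subsection{The approximate Cauchy--Riemann equation}

\begin{lemma}\label{LCR}
The function $M$ is locally Lipschitz on $[-1,2]\times(0,\tau_0]$, and almost everywhere
\begin{equation}\label{CR}
|\partial_\tau M-i\partial_sM|\le C\fc\,\tau^{-2/3}(\nu^2+\mathsf e).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ stay away from zero, with $\eps$ and $z$ fixed. By \eqref{energy}, \eqref{Mbound}, and \eqref{qh}, the norms $\|\uu\|$ and $|\qq|_{3/2}$ are bounded. Hence so is $\|\uu\|_{H^2(G_s)}$. Weak compactness and uniqueness for \eqref{abs1} show that $(\qq,\pp)$ depends continuously on $(s,\tau)$ in $H^1(\Sigma)\times L_2(\Sigma)$. The same is true for $(\qq_*,\pp_*)$.

Let $t\le s$. Take the solution $\uu$ of \eqref{abs1} at the point $(s,\tau)$, and the solution of \eqref{abs2} at the point $(t,\tau_1)$. Denote the Cauchy data of the latter by $\widetilde\qq_*$, $\widetilde\pp_*$. Formula \eqref{green2} in $G_t$ gives
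$(\mathsf N\uu(t),\widetilde\qq_*)=(\uu(t),\widetilde\pp_*)$.
Apply \eqref{green} in $G_s$ and in $G_t$ to a function $\vv$ with $\vv(r)=\widetilde\qq_*$ for $t\le r\le s$. By \eqref{slab},
$$
(\pp-\mathsf N\uu(t),\widetilde\qq_*)=\int_t^s\Bigl((\uu'(r),\mathsf b(r)\widetilde\qq_*)+\mathsf l(r)[\uu(r),\widetilde\qq_*]\Bigr)dr .
$$
Since $\qq-\uu(t)=\int_t^s\uu'\,dr$, we arrive at a finite difference form of Hadamard's formula:
\begin{equation}\label{had}
(\pp,\widetilde\qq_*)-(\qq,\widetilde\pp_*)=\int_t^s\Bigl(\mathsf l(r)[\uu(r),\widetilde\qq_*]-\bigl(\uu'(r),\widetilde\pp_*-\mathsf b(r)\widetilde\qq_*\bigr)\Bigr)dr .
\end{equation}
By \eqref{Mdef}, $M(s,\tau)=(\pp,\hh(s))$ and $M(t,\tau_1)=(\hh(t),\widetilde\pp_*)$. Substituting the boundary conditions in $(\pp,\hh(t))-(\hh(s),\widetilde\pp_*)$, we find
\begin{equation}\label{diff}
\begin{split}
M(s,\tau)-M(t,\tau_1)&=(\pp,\widetilde\qq_*)-(\qq,\widetilde\pp_*)-i\bigl((\Theta(s,\tau)-\Theta(t,\tau_1))\pp,\widetilde\pp_*\bigr)\\
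&\quad+(\pp,\hh(s)-\hh(t))+(\hh(s)-\hh(t),\widetilde\pp_*).
\end{split}
\end{equation}
Relations \eqref{had} and \eqref{diff} show that $M$ is locally Lipschitz.

From now on all quantities are taken at the point $(s,\tau)$. Put
$$
M_0=(\mathsf a^{-1}S\pp,S\pp_*),\qquad Y=\nu X+\fc\tau^{1/3}X^2 .
$$
Taking $t=s$ and $\tau_1\to\tau$ in \eqref{diff}, we get
$$
\partial_\tau M=-iM_0-i(\mathsf a^{-1}\tau\dot S\pp,S\pp_*)-i(\mathsf a^{-1}S\pp,\tau\dot S\pp_*).
$$
By \eqref{apr}, this gives $|\partial_\tau M+iM_0|\le CY$.

Now take $\tau_1=\tau$, divide \eqref{diff} by $s-t$, and let $t\uparrow s$. Since $\uu\in H^2(G_s)$, as $r\uparrow s$ we have $\uu(r)\to\qq$ in $H^1(\Sigma)$ and $\uu'(r)\to\mathsf a^{-1}(\pp-\mathsf b\qq)$ in $L_2(\Sigma)$. So, wherever $\partial_sM$ exists,
$$
\bigl|\partial_sM+\bigl(\mathsf a^{-1}(\pp-\mathsf b\qq),\pp_*-\mathsf b\qq_*\bigr)\bigr|\le C|\qq|_1|\qq_*|_1+C\tau|S\pp|_0|S\pp_*|_0+\nu(|\pp|_0+|\pp_*|_0).
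$$
We have $\nu\le X$ and $\fc\tau^{1/3}\le1$. Hence, by \eqref{apr}, the right-hand side is at most $CY$. By \eqref{apr} again, $|\pp-\mathsf b\qq-S\pp|_0\le C(\nu+\fc\tau^{1/3}X)$, and the same holds for the starred quantities. Consequently, $|\partial_sM+M_0|\le CY$.

Thus $|\partial_\tau M-i\partial_sM|\le CY$. It remains to note that $\nu X\le C\tau^{-1/2}(\nu^2+\mathsf e)$ and $X^2\le2\tau^{-1}(\nu^2+\mathsf e)$.
\end{proof}

\subsection{Proof of Theorem \ref{Tav}}
Put $\mathcal M(\tau)=\int_{-1}^2M(s,\tau)\,ds$. Near $s=-1$ and $s=2$ we have $\hh=0$, hence $M=0$. Therefore, the integral of $\partial_sM$ over $s$ vanishes. Also, $\int\mathsf e\,ds=-\Im\mathcal M\le|\mathcal M|$. Integrating \eqref{CR} over $s$, we get
$$
|\mathcal M'(\tau)|\le C\fc\,\tau^{-2/3}\bigl(|\mathcal M(\tau)|+\mathsf H\bigr),\qquad0<\tau\le\tau_0 .
$$
Here $\int_0^{\tau_0}\fc\tau^{-2/3}d\tau=3/(2C_*)$. By \eqref{Mbound}, $|\mathcal M(\tau_0)|\le C\fc^3\mathsf H$. Gronwall's inequality now gives
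\begin{equation}\label{gron}
\int_{-1}^2\mathsf e(s,\tau)\,ds\le|\mathcal M(\tau)|\le C\fc^3\mathsf H,\qquad0<\tau\le\tau_0 .
\end{equation}
By \eqref{energy}, it follows that $\eta\int_0^1\|\uu\|^2ds\le C\fc^3\mathsf H$.

For $0\le s\le1$, estimates \eqref{trivial} and \eqref{qh} give
$$
\|\uu-\ww_s\|\le C\eta^{-1}|\qq-\hh|_{1/2}\le C\eta^{-1}\tau^{1/6}\mathsf e^{1/2}.
$$
By \eqref{gron}, the right-hand side tends to zero in $L_2(0,1)$ as $\tau\to0$. Together with \eqref{Hdef}, this proves \eqref{av}. For the point $z^*$ we use $\uu_*$ in place of $\uu$. \qed

\section{Proof of Theorems \ref{T1}, \ref{T2}, and \ref{T3}}\label{S5}

\subsection{A solution which is small near the boundary}

\begin{proposition}\label{PU}
For $\ff\in L_2(\R^d;\C^n)$, let $\uu_0=(A_G-zI)^{-1}\Psi^*\ff$, extended by zero. There is $\UU\in H^2(\R^d;\C^n)$, depending linearly on $\ff$, such that $\cP(z)\UU=\ff$ in $G_3$ and
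\begin{align}
\|\UU-\Psi\uu_0\|_{L_2(G_3)}&\le C\fc^2\kappa^{-1}\|\ff\|,\label{U1}\\
\|\UU\|_{L_2(\Upsilon_3)}+\|\UU\|_{H^2(\Upsilon_2)}&\le C\fc^2\kappa^{-1/2}\|\ff\|.\label{U2}
\end{align}
If $d\le2$, then also
\begin{equation}\label{U3}
|\Upsilon_3|\,\sup_{\Upsilon_3}|\UU|^2\le C\fc^4\eps^{-1}|\ln\eps|\,\|\ff\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\|\ff\|=1$. By \eqref{sector}, $\kappa^2\|\uu_0\|+\|A_G\uu_0\|\le C\fc$. The inequality $\|\nabla^2\uu\|\le C\|A^0_D\uu\|$ in $\cO$ is invariant under dilations. Hence $\|\nabla^j\uu_0\|_{L_2(G)}\le C\fc\kappa^{j-2}$ for $j=0,2$, and integration by parts gives the same for $j=1$. Rescale a fixed extension operator for $\cO$ which is bounded in $H^j$, $j=0,1,2$. Since $\eps\le\kappa$, it produces an extension $\vv\in H^2(\R^d)$ of $\uu_0|_G$ with
\begin{equation}\label{vest}
\|\nabla^j\vv\|\le C\fc\kappa^{j-2},\qquad j=0,1,2 .
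\end{equation}

The function $\FF=(A^0-zI)\vv-\Psi^*\ff$ vanishes in $G$, and $\|\FF\|\le C\fc$. Let $\ff^\sharp$ be given by Lemma~\ref{Lsource} for the pair $(0,\FF)$, and put
$$
\UU=\cP(z)^{-1}(\ff+\ff^\sharp).
$$
Then $\cP(z)\UU=\ff$ in $G_3$. By \eqref{resRd}, $\UU=J(\Pi\vv+\yy)+R^\perp(z)(\ff+\ff^\sharp)$, where $\yy=\Pi\yy$ satisfies
$$
(\cL(\D)-zI)\yy=(J^*-\Pi\Psi^*)\ff+(J^*\ff^\sharp-\Pi\FF)+(A^0-\cL(\D))\Pi\vv .
$$
After applying $|\D|^{-1}$, each term on the right has norm at most $C\fc$. For the first term this is dual to the second estimate in \eqref{Jest}. For the second it follows from \eqref{source}, and for the third from \eqref{germ} and \eqref{vest}. By \eqref{symb},
\begin{equation}\label{yest}
\|\nabla\yy\|+\kappa\|\yy\|\le C\fc^2 .
\end{equation}
By \eqref{vest}, the functions $D_j\vv$ and $D_j\Pi\vv$ obey the same bound. Using \eqref{Jest}, we can write
\begin{equation}\label{Udec}
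\UU=\Psi\vv+\Psi\yy+\sum_j\Psi_jD_j\Pi\vv+\Psi(\Pi\vv-\vv)+\UU_1,\qquad\|\Pi\vv-\vv\|_{H^2}+\|\UU_1\|_{H^2}\le C\fc^2 .
\end{equation}
In particular, $\|\UU-\Psi\vv\|\le C\fc^2\kappa^{-1}$.

Since $\vv=0$ on $\Sigma$, we have $\|\vv\|_{L_2(\Upsilon_3)}\le C\|\nabla\vv\|_{L_2(\Upsilon_3)}$. This is where the Dirichlet condition for the envelope is essential. Applying \eqref{layer} to $D_j\vv$, $D_j\Pi\vv$, and $\yy$, we obtain the bound for the first term in \eqref{U2}. The second term is handled by the interior estimate
\begin{equation}\label{interior}
\|\UU\|_{H^2(\Upsilon_2)}\le C\bigl(\|\UU\|_{L_2(\Upsilon_3)}+\|\ff\|_{L_2(\Upsilon_3)}\bigr).
\end{equation}
As $\vv=\uu_0$ in $G$ and $G_3\setminus G\subset\Upsilon_3$, estimate \eqref{U1} follows too.

Let $d\le2$, and put $\omega=1+\int_{|\bxi|<\delta}(|\bxi|^2+\kappa^2)^{-1}d\bxi$. By \eqref{yest} and the Cauchy inequality for the Fourier integral,
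$\|\yy\|_{L_\infty}+\|\nabla\Pi\vv\|_{L_\infty}\le C\fc^2\omega^{1/2}$.
The functions $\Pi\vv-\vv$ and $\UU_1$ are bounded by $C\fc^2$, by the Sobolev embedding. Each point of $\Upsilon_3$ is within a bounded distance of $\Sigma$, where $\vv=0$. So on $\Upsilon_3$ we have
$|\vv|\le2\|\Pi\vv-\vv\|_{L_\infty}+C\|\nabla\Pi\vv\|_{L_\infty}$.
Now \eqref{Udec} gives $|\UU|^2\le C\fc^4\omega$ on $\Upsilon_3$. Finally, $|\Upsilon_3|\le C\eps^{1-d}$, while $\omega\le C\eps^{-1}$ for $d=1$ and $\omega\le C|\ln\eps|$ for $d=2$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Take $\UU$ from Proposition~\ref{PU}. Let $\ww_s=:W_s\ff$ be the solution of \eqref{ws}, extended by zero. Then $\cP_s(z)^{-1}\ff=\UU-\ww_s$ in $G_s$. By \eqref{Es} and \eqref{U1},
\begin{equation}\label{EW}
\|E_s(z)+W_s\|\le C\fc^2\kappa^{-1},\qquad0\le s\le1 .
\end{equation}
Theorem~\ref{Tav}, estimate \eqref{U2}, and the relation $\eta=\kappa^2/\fc$ give
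$$
\int_0^1\|E_s(z)\ff\|^2\,ds\le C\fc^8\kappa^{-3}\|\ff\|^2 .
$$
The inverse scaling multiplies this by $\eps^4$. Since $\eps^4\kappa^{-3}=\eps|\zeta|^{-3/2}$, we obtain \eqref{T1e}. \qed

\subsection{Proof of Theorem \ref{T2}}
First we remove high frequencies. Let $P$ be the Fourier multiplier by the indicator of a ball $|\bxi|<\rho$. With $\theta$ as in Section~\ref{S4}, the function $\widetilde\ww=\ww_s-\theta(\varrho_\eps)\UU$ belongs to $H^1_0(G_s)$. We extend it by zero. The equation for $\widetilde\ww$ and the G{\aa}rding inequality give
$\|\nabla\widetilde\ww\|\le C(\|\widetilde\ww\|+\|\UU\|_{H^2(\Upsilon_2)})$.
Since $\|(I-P)\widetilde\ww\|\le\rho^{-1}\|\nabla\widetilde\ww\|$, from \eqref{EW} and \eqref{U2} we get, for $\rho\ge1$,
$$
\|(I-P)E_s(z)\|\le C\rho^{-1}\|E_s(z)\|+C\fc^2\kappa^{-1}.
$$
Fix $\rho$ so that $C\rho^{-1}\le1/2$. Apply this inequality at the point $z^*$ and use the relation $E_s(z^*)=E_s(z)^*$. It follows that
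\begin{equation}\label{low}
\|E_s(z)\|\le2\|E_s(z)P\|+C\fc^2\kappa^{-1}\le2\|W_sP\|_{\rm HS}+C\fc^2\kappa^{-1}.
\end{equation}

If an operator maps $L_2(\R^d)$ to bounded continuous $\C^n$-valued functions on $\Upsilon_3$ with norm $m$, then its squared Hilbert--Schmidt norm as an operator into $L_2(\Upsilon_3)$ is at most $nm^2|\Upsilon_3|$. Let $\{\ff_k\}$ be an orthonormal basis in the range of $P$, and let $\UU_k$ correspond to $\ff_k$. By \eqref{interior}, \eqref{U3}, and the bound $\|P\|_{L_2\to L_\infty}\le C$,
$$
\sum_k\|\UU_k\|^2_{H^2(\Upsilon_2)}\le C\fc^4\eps^{-1}|\ln\eps| .
$$
Apply Theorem~\ref{Tav} to each $\UU_k$ and sum over $k$. Together with \eqref{low}, this gives
$$
\int_0^1\|E_s(z)\|^2\,ds\le C\fc^8\kappa^{-2}\eps^{-1}|\ln\eps| .
$$
Multiplying by $\eps^4$, we obtain \eqref{T2e}. \qed

\subsection{Proof of Theorem \ref{T3}}
After scaling, $\chi$ is the indicator of $G\setminus G_{-2}$, and $\eps^{-2}R_\sigma$ turns into
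$$
\widetilde R_\sigma=\bigl(\widetilde{\mathcal H}+\sigma\chi-(\lambda_0+z)Q_0\bigr)^{-1},
$$
where $\widetilde{\mathcal H}$ is a selfadjoint extension of $\cB$ from $C_0^\infty(G_{-1})$. In place of Theorem~\ref{Tav} we use the classical spectral averaging inequality (cf.~\cite{KS,CHM}):
\begin{equation}\label{kotani}
\eta\int_\R\|\widetilde R_\sigma\hh\|^2\,d\sigma\le C\|\hh\|^2\qquad\text{if }\hh=\chi\hh .
\end{equation}
We recall its proof for $\Im z>0$; the other case is symmetric. For $\Im\sigma\le0$ put $\uu=\widetilde R_\sigma\hh$ and $m(\sigma)=(\uu,\hh)$. This function is holomorphic, and
$\Im m=\eta(Q_0\uu,\uu)+|\Im\sigma|\,\|\chi\uu\|^2\ge0$.
Since $|m|\le\|\chi\uu\|\|\hh\|$, we have $t|m(-it)|\le\|\hh\|^2$ for $t>0$. A nonnegative harmonic function dominates the Poisson integral of its boundary values. Hence
$$
\frac1\pi\int_\R\frac{t^2\Im m(\sigma)}{\sigma^2+t^2}\,d\sigma\le t\Im m(-it)\le\|\hh\|^2 .
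$$
Letting $t\to\infty$, we get \eqref{kotani}.

Let $\vartheta$ be a smooth function of $\varrho_\eps$, equal to $1$ in $G_{-7/4}$ and to $0$ outside $G_{-5/4}$. Take $\UU$ from Proposition~\ref{PU}. Since $\widetilde{\mathcal H}$ is closed, $\vartheta\UU$ lies in its domain, and
$$
\vartheta\UU=\widetilde R_\sigma(\ff+\hh_1+\sigma\hh_2),\qquad\hh_1=(\vartheta-1)\ff+[\cB,\vartheta]\UU,\quad\hh_2=\chi\vartheta\UU .
$$
Here $\hh_j=\chi\hh_j$. By \eqref{U1} and \eqref{U2}, we have $\|\hh_j\|\le C\fc^2\kappa^{-1/2}\|\ff\|$ and $\|\vartheta\UU-\Psi\uu_0\|\le C\fc^2\kappa^{-1}\|\ff\|$. Now \eqref{kotani} gives
$$
\int_\R\|\widetilde R_\sigma\ff-\Psi\uu_0\|^2\frac{d\sigma}{1+\sigma^2}\le C\fc^5\kappa^{-3}\|\ff\|^2 .
$$
The inverse scaling completes the proof. \qed

\section{Proof of Theorem \ref{T4} and Corollary \ref{Cor}}\label{S6}

\subsection{Two lemmas}
We return to the original variables.

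\begin{lemma}\label{Lmean}
We have $\|(\Psi^*Q_0\Psi)^\eps-\mathbf 1_N\|_{H^1(\cO)\to H^{-1}(\cO)}\le C\eps$. In particular, $(\Psi^*Q_0\Psi)^\eps\to\mathbf 1_N$ weakly-$*$ in $L_\infty(\cO)$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 2]{MSu15}. Each entry of $\Psi^*Q_0\Psi-\mathbf 1_N$ is the product of $e^{i\langle\kk,\x\rangle}$ and a bounded periodic function, where either $\kk\notin\widetilde\Gamma$, or $\kk=0$ and the mean is zero. So it equals $\Delta Z$, where $Z$ has the same Floquet multiplier and belongs to $W^2_{p,\rm loc}$ for all $p<\infty$. Thus $\nabla Z$ is bounded. It remains to write $(\Delta Z)^\eps=\eps\operatorname{div}(\nabla Z)^\eps$ and to integrate by parts.
\end{proof}

\begin{lemma}\label{Lspec}
Suppose that $\|\cE(\eps,0;\zeta)\|\to0$ along a sequence $\eps\to0$, for some nonreal $\zeta$. If along this sequence $m$ eigenvalues of $H_\eps$, counted with multiplicity, tend to $\mu\in\R$, then $m\le\dim\operatorname{Ker}(A^0_D-\mu I)$.
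\end{lemma}

\begin{proof}
Take the corresponding eigenfunctions, orthonormal with the weight $Q_0^\eps$. Each of them satisfies
$$
\uu_\eps=(\mu-\zeta)\Psi^\eps R^0(\zeta)(\Psi^*Q_0)^\eps\uu_\eps+o(1).
$$
Since $R^0(\zeta)$ is compact, along a subsequence $\uu_\eps=\Psi^\eps\FF+o(1)$, where $\FF$ is the limit of $(\mu-\zeta)R^0(\zeta)(\Psi^*Q_0)^\eps\uu_\eps$. By Lemma~\ref{Lmean}, $(\Psi^*Q_0)^\eps\uu_\eps\to\FF$ weakly. Hence $\FF=(\mu-\zeta)R^0(\zeta)\FF$, that is, $A^0_D\FF=\mu\FF$. By the same lemma, the $m$ functions $\FF$ so obtained are orthonormal.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
The Minkowski functional of $\cO$ is smooth away from the origin. So we can choose $\varrho$ with $\cO_t=(1+t)\cO$ for small $|t|$. Put
$$
\eps=L^{-1},\qquad\eps_s=(L+s)^{-1},\qquad\beta=1+\eps s,\qquad(T\uu)(\x)=\beta^{d/2}\uu(\beta\x).
$$
The operator $T$ is unitary, $Tf^\eps T^{-1}=f^{\eps_s}$, and $TR(\eps,s;\zeta)T^{-1}=\beta^2R(\eps_s,0;\beta^2\zeta)$. By the spectral theorem and \eqref{sector},
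$$
\|\beta^2R(\eps_s,0;\beta^2\zeta)-R(\eps_s,0;\zeta)\|\le C\sup_{t\in\R}\frac{(\beta^2-1)|t|}{|t-\beta^2\zeta||t-\zeta|}\le C\fc^2\eps|\zeta|^{-1}.
$$
For functions supported in a fixed ball, $\|(T^{\pm1}-I)\uu\|\le C\eps\|\uu\|_{H^1(\R^d)}$. Also,
\begin{equation}\label{R0H1}
\|R^0(\zeta)\|_{L_2\to H^1_0(\cO)}+\|R^0(\zeta)\|_{H^{-1}(\cO)\to L_2}\le C\fc|\zeta|^{-1/2}.
\end{equation}
So $(T-I)R^0(\zeta)$ and $R^0(\zeta)(T^{-1}-I)=((T-I)R^0(\zeta^*))^*$ have norm at most $C\fc\,\eps|\zeta|^{-1/2}$. Altogether,
\begin{equation}\label{conj}
\|\cE(\eps_s,0;\zeta)-T\cE(\eps,s;\zeta)T^{-1}\|\le C\fc^2\eps|\zeta|^{-1/2}.
\end{equation}
Now \eqref{T4b} follows from Theorem~\ref{T2}.

As in Section~\ref{S3}, estimate \eqref{T4a} is obvious if $\eps^2|\zeta|\ge1$. Otherwise, $\eps|\zeta|^{-1/2}\le\eps^{1/2}|\zeta|^{-3/4}$. Let $\FF\mapsto\widetilde\FF$ be a bounded extension of $H^{2l}(\cO)$ to functions in $H^{2l}(\R^d)$ supported in a fixed ball. Then
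$$
\mathcal D(\eps_s;\zeta)\FF=\cE(\eps_s,0;\zeta)(Q_0\Psi)^{\eps_s}\widetilde\FF+\Psi^{\eps_s}R^0(\zeta)\bigl((\Psi^*Q_0\Psi)^{\eps_s}-\mathbf 1_N\bigr)\FF .
$$
We estimate the last term by Lemma~\ref{Lmean} and \eqref{R0H1}. For the first one we use \eqref{conj} and the identity $T^{-1}(Q_0\Psi)^{\eps_s}\widetilde\FF=(Q_0\Psi)^\eps T^{-1}\widetilde\FF$. This gives
$$
\|\mathcal D(\eps_s;\zeta)\|_{H^{2l}\to L_2}\le\|\cE(\eps,s;\zeta)\mathcal K\|_{\rm HS}+C\fc^2\eps|\zeta|^{-1/2},\qquad\mathcal K\FF:=(Q_0\Psi)^\eps\widetilde\FF .
$$
The operator $\mathcal K\colon H^{2l}(\cO)\to L_2(\R^d)$ does not depend on $s$, and $\|\mathcal K\|_{\rm HS}\le C$ because $2l>d/2$. Apply Theorem~\ref{T1} to the images under $\mathcal K$ of an orthonormal basis, and sum. This yields \eqref{T4a}. \qed

\subsection{Proof of Corollary \ref{Cor}}
Let $\mathfrak X$ be the set of all $t$ for which $\|\mathcal D(t^{-1};i)\|_{H^{2l}\to L_2}>t^{-\alpha}$. If $d\le2$, add the points where $\|\cE(t^{-1},0;i)\|>t^{-\alpha}$. Then \eqref{Xmeas} follows from Theorem~\ref{T4} and Chebyshev's inequality. Let $\eps^{-1}\notin\mathfrak X$, and write $\mathcal D=\mathcal D(\eps;i)$ and $A=A^0_D$.

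$1^\circ$. Put $\FF(t)=e^{-itA}\FF$ and
$$
\uu(t)=(H_\eps-iI)^{-1}\Psi^\eps(A-iI)\FF(t)=\Psi^\eps\FF(t)+\mathcal D(A-iI)\FF(t).
$$
A direct calculation gives $(i\partial_t-H_\eps)\uu=\mathcal D(A-iI)^2\FF(t)$. By elliptic regularity, $\|(A-iI)^j\FF(t)\|_{H^{2l}}\le C\|A^{l+2}\FF\|$ for $j=1,2$. Duhamel's formula gives the claim.

$2^\circ$. For $\FF\in\operatorname{Ker}(A-\mu I)$,
$$
\bigl\|\bigl((H_\eps-iI)^{-1}-(\mu-i)^{-1}I\bigr)\Psi^\eps\FF\bigr\|=\|\mathcal D\FF\|\le C_\mu\eps^\alpha\|\FF\| .
$$
By Lemma~\ref{Lmean}, $\|\FF\|\le C\|\Psi^\eps\FF\|$ on this eigenspace for small $\eps$. So the functions $\Psi^\eps\FF$ form a space of dimension $m$, and the claim follows from the spectral theorem.

$3^\circ$. This follows from $2^\circ$ and Lemma~\ref{Lspec}. \qed

\section{Proof of Theorem \ref{T5}}\label{S7}

\subsection{Eigenvalues crossing the edge}
We follow the eigenvalues as the domain grows. Arguments of this kind are used for edge and dislocation problems in \cite{Go,HK}. Let $\lambda_j(t)$ be the Dirichlet eigenvalues of the problem $\cB\uu=\lambda Q_0\uu$ in $t\cO$. Then $\mu_j(t)=t^2(\lambda_j(t)-\lambda_0)$ are the eigenvalues of $H_{1/t}$.

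As long as $\lambda_j(t)$ is bounded by a given number, it is Lipschitz in $t\ge1$, uniformly in $j$. Indeed, on the span of the first $j$ eigenfunctions we have $\|\uu\|_{H^1}\le C\|\uu\|$. The dilation from $t\cO$ to $t_1\cO$, where $t_1$ is close to $t$, moves points by at most $C|t-t_1|$. It therefore changes the terms of the form containing $g_{jl}$ and $a_j$ by at most $C|t-t_1|\|\uu\|^2_{H^1}$. It changes $\uu$ in $L_2$ by at most $C|t-t_1|\|\uu\|_{H^1}$, which controls the terms containing $Q$ and $Q_0$. The claim follows from the min--max principle.

Fix $\lambda_-$ with $\min\fS<\lambda_-<\lambda_0$. There is a compactly supported function with Rayleigh quotient less than $\lambda_-$. Its disjoint lattice translates show that, for large $t$, at least $c_1t^d$ of the numbers $\lambda_j(t)$ are less than $\lambda_-$. By the G{\aa}rding inequality, at most $c_2t^d$ of them are less than $\lambda_0+1$. Choose $b>1$ with $c_1b^d\ge c_2+1$. Then at least $L^d$ eigenvalues pass from $[\lambda_0+1,\infty)$ to $(-\infty,\lambda_-)$ as $t$ goes from $L$ to $bL$.

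For large $L$, each of the corresponding functions $\mu_j(t)$ runs through the whole interval $\mathcal I$, and there it has speed at most $CL^2$. So it spends time at least $|\mathcal I|/(CL^2)$ in $\mathcal I$. This proves \eqref{count} and the first assertion of $1^\circ$. Taking $\mu$ outside the spectrum of $A^0_D$ and applying Lemma~\ref{Lspec}, we get the second assertion.

\subsection{A resonant face}
Let $Q_0=1$, $\Gamma=\mathbb Z^d$, $\x=(x_1,\x')$, and $\cB=\cB^{(1)}+\cB'$, where
$$
\cB^{(1)}=D_1^2+\cos2\pi x_1,\qquad\cB'=\sum_{j=2}^d\bigl(D_j^2+\gamma_1\cos2\pi x_j\bigr)+\gamma_2 .
$$
For $d=1$ all objects with a prime are omitted. We use standard facts about Hill operators \cite[Section XIII.16]{RS}. The first gap of $\cB^{(1)}$ is open. Let $\lambda_0$ be its right endpoint. This edge is simple and nondegenerate, and its Bloch function $\psi$ is real and antiperiodic. Choose $\gamma_2$ so that the spectrum of $\cB'$ starts at zero. For large $\gamma_1$, the first band of $\cB'$ is arbitrarily short and the following gap is arbitrarily long. Then $\lambda_0$ is a regular internal edge for $\cB$, with $N=1$ and $\Psi=\psi(x_1)\Psi'(\x')$. The operator $A^0$ is the sum of the two effective operators.

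Let $\cO\ni0$ be smooth and convex, and let its boundary contain a neighborhood of the point $(1,0)$ in the hyperplane $x_1=1$. Let $\cO_t=(1+t)\cO$. Take $u=u_1(x_1)u'(\x')$, smooth and supported in a small neighborhood of that point, with $u_1=1$ near $x_1=1$ and $u'\not\equiv0$. Put $F=(A^0-iI)u$ in $\cO$. Since $u\notin H^1_0(\cO)$,
$$
c_0:=\|u-R^0(i)F\|_{L_2(\cO)}>0 .
$$

For each of the operators $\cB^{(1)}$ and $\cB'$, with its own edge and Bloch function, define the two-scale expansion
$$
\cT_\eps v=\sum_{|\alpha|\le2}\frac{\eps^{|\alpha|}}{\alpha!}(\partial_{\bxi}^\alpha\Psi)(\x/\eps,0)\,\D^\alpha v .
$$
Expanding \eqref{bloch} in powers of $\bxi$, we see that for $v\in C_0^\infty$, uniformly in $\x$,
\begin{equation}\label{twoscale}
\cT_\eps v=\Psi^\eps v+O(\eps),\qquad(\cB_\eps-\eps^{-2}\lambda_0)\cT_\eps v=\Psi^\eps A^0v+O(\eps).
\end{equation}
For $\gamma\in\C$ put
$$
U=\cT^{(1)}_\eps\bigl[(1+\gamma(x_1-1))u_1\bigr]\cdot\cT'_\eps u' .
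$$
Let $t=\eps^{-1}+s$, and let $\psi_1$ be the first $\xi$-derivative of the Bloch function of $\cB^{(1)}$. The function $U$ vanishes on $\partial\cO_{\eps s}$ provided that
\begin{equation}\label{gam}
\psi(t)+\eps\gamma\bigl(s\psi(t)-i\psi_1(t)\bigr)=0 .
\end{equation}

By antiperiodicity, there is $s_0\in[0,1]$ with $\psi(\eps^{-1}+s_0)=0$. The solutions $\psi$ and $\psi_1+ix_1\psi$ are independent, because the second one is unbounded. Hence $\psi_1\ne0$ at the zeros of $\psi$. So, if $|s-s_0|\le\beta\eps$ with small $\beta>0$, equation \eqref{gam} has a solution with $|\gamma|\le C\beta$. For such $s$, relations \eqref{twoscale} show that
$$
\|U-\Psi^\eps u\mathbf 1_\cO\|_{L_2(\cO_{\eps s})}+\|(\cB_\eps-\eps^{-2}\lambda_0-i)U-\Psi^\eps F\|_{L_2(\cO_{\eps s})}\le C(\beta+\eps^{1/2}).
$$
Therefore, $R(\eps,s;i)\Psi^\eps F=\Psi^\eps u\mathbf 1_\cO+O(\beta+\eps^{1/2})$ in $L_2$. By Lemma~\ref{Lmean},
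$$
\|\cE(\eps,s;i)\Psi^\eps F\|\ge c_0-C\beta-o(1),\qquad\eps\to0 .
$$
Fix $\beta$ with $C\beta\le c_0/4$. The admissible $s\in[0,1]$ form a set of measure at least $\beta\eps$. If $\psi(\eps^{-1})=0$, we may take $s=s_0=0$. This proves $2^\circ$. \qed

\section{Application of the general results}\label{S8}

\subsection{The Schr\"odinger operator in a finite crystal}
Let $d\ge2$, $\cB=-\Delta+V$ with real periodic $V\in L_\infty$, and $Q_0=1$. Condition~\ref{C1} holds. According to \cite{TY}, for generic $V$ each endpoint of each gap is attained by a single band function, at finitely many quasimomenta, and with a nondegenerate Hessian. For such $V$, Condition~\ref{C2} holds at every edge, with $n_\ell=1$. If $2\mathfrak b_\ell$ is the Hessian at $\kk_\ell$, then
$$
A^0_D=\bigoplus_{\ell=1}^r\bigl(-\operatorname{div}\mathfrak b_\ell\nabla\bigr)_D .
$$
In particular, the boundary does not couple different valleys $\kk_\ell$ in the limit.

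Let $\cO$ be strictly star-shaped and $0<\alpha<1/2$. We restate Corollary~\ref{Cor} for the Dirichlet operator $-\Delta+V$ in the crystal $L\cO$. As $L\to\infty$ outside a set of density zero, each eigenvalue $\mu$ of $A^0_D$ gives rise to eigenvalues
$$
\lambda_0+\mu L^{-2}+O(L^{-2-\alpha}),
$$
at least as many as its multiplicity. For $d=2$ these are all the eigenvalues within distance $O(L^{-2})$ of $\lambda_0$. This is the one-particle size quantization law of the effective mass theory \cite{Br}.

\subsection{Photonic crystals and systems}
Condition~\ref{C1} holds for $\cB=-\Delta$ with any bounded positive definite weight $Q_0$. For $d=2$ this describes electromagnetic waves in a photonic crystal with discontinuous permittivity and a perfectly conducting wall, when the electric field is perpendicular to the plane. Theorem~\ref{T2} applies at every regular edge of a photonic gap.

The condition also holds for the principal parts $b(\D)^*g(\x)b(\D)$ of \cite{BSu,MSu15}, including those of elasticity theory, provided that $g$ is Lipschitz. In this case $g_{jl}=b_j^*gb_l$, where $b(\D)=\sum b_lD_l$. If $n_\ell>1$, the corresponding block of $A^0$ is a strongly elliptic system, up to sign, and the effective condition is the vanishing of all components of the envelope.

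\end{document}
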